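\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\PP{{\mathbf P}}
\def\O{{\mathcal O}}
\def\n{{\mathfrak n}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Presentations of Cox rings of K3 surfaces]{Minimal presentations of the Cox rings of all K3 surfaces with Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

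\begin{abstract}
We determine, in every degree, the number of minimal generators and minimal relations of the Cox ring of every complex projective K3 surface of Picard number two, whether or not the ring is finitely generated. These numbers depend only on the Picard lattice.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Cox ring of a K3 surface of Picard number one is the section ring of the ample generator, and the theorems of Saint-Donat \cite{SD} give a minimal presentation of it whose shape depends only on the degree. In this paper we prove the corresponding result for Picard number two.

Artebani, Hausen and Laface \cite{AHL} showed that in this case the Cox ring is finitely generated exactly when there is a non-zero class of square $0$ or $-2$. They found the generators and relations for the lattices $\left(\begin{smallmatrix}0&d\\ d&0\end{smallmatrix}\right)$ and for some double covers, and gave lower bounds on the number of generating degrees in two further families. Ottem \cite{Ot} described a finite set containing the degrees of the generators, computed the rings of two types of quartic surfaces, and found the minimal resolution for $\left(\begin{smallmatrix}0&d\\ d&0\end{smallmatrix}\right)$. Later Artebani, Correa Deisler and Laface \cite{ACL} proved that, in any Picard number and with one exception, a nef generating degree is a sum of at most three elements of the Hilbert basis of the nef cone. This is the starting point for the computations in Picard numbers three and four in \cite{ACL,ACR}. Some infinitely generated Cox rings of higher-dimensional Calabi--Yau varieties are presented in \cite{OYZ}. For a general lattice of rank two, as far as we know, neither the minimal generators nor the relations had been determined.

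Our main result, Theorem \ref{main}, gives both. The indecomposable effective classes form a chain, and the answer is read off from neighbouring members of this chain. For instance, let $N,N'$ be neighbours of genus $g,g'\ge2$ and put $z=N\cdot N'-gg'-1$. This pair contributes $z$ generators of degree $N+N'$ if $z\ge0$, and $-z$ relations otherwise. It also contributes $(g-1)z+(2g-3)g'-1$ relations of degree $2N+N'$ when this number is positive. Thus the description of generators and relations in \cite[Theorem 4.3]{Ot} extends from one family of lattices to all of them. It follows that the Cox ring is a complete intersection for exactly twelve lattices. We do not determine the higher syzygies for the other lattices.

In Section 2 we cut the effective cone into unimodular cones. Section 3 proves a maximal rank theorem for two multiplication maps, using Bridgeland stability. The use of wall-crossing to compute cohomology on K3 surfaces follows \cite{Ba,Fe,CNY,Li}, and the treatment of spherical factors is modelled on \cite{BM}. In Section 4 we present the ring of each cone, using Koszul homology as in \cite{Gr,LV,Ot}. Section 5 assembles these presentations, and Section 6 treats small discriminants and some examples.

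\section{Cox rings and the effective cone}

\noindent Let $X$ be a complex projective K3 surface of Picard number two, let $-\Delta$ be the determinant of $\Pic(X)$, and let $R=\Cox(X)=\bigoplus_D H^0(D)$. We write $q(D)=D^2/2$, $g(D)=q(D)+1$ and $t_+=\max(t,0)$. A non-zero effective class is \emph{indecomposable} if it is not a sum of two such classes, that is, if all its members are integral curves. The letter $\Gamma$ denotes a $(-2)$-curve.

\begin{proposition}\label{facts}
\begin{enumerate}[i)]
\item If $q(D)\ge-1$, then $D$ or $-D$ is effective. If $D$ is nef and big, or indecomposable, then $H^1(D)=0$ and $h^0(D)=g(D)+1$.
\item Let $N$ be indecomposable of genus $g\ge1$. Then $|N|$ is base-point free, and $N$ is ample if $g\ge2$. Put $V=H^0(N)$ and $A=\bigoplus_k H^0(kN)$. Then $A=\Sym V$ if $g=1$, and $A=(\Sym V)[w]/(w^2-f_6)$ with $\deg w=3N$ if $g=2$. For $g\ge3$, $A$ is the quotient of $\Sym V$ by a quartic $(g=3)$, a quadric and a cubic $(g=4)$, or $\binom{g-2}2$ quadrics $(g\ge5)$.
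\end{enumerate}
\end{proposition}

\begin{proof}
This is Riemann--Roch, vanishing and \cite{SD}. In the exceptional cases of \cite{SD} the class $N$ is decomposable. Indeed, either it is $2B$ or $2B+\Gamma$ with $B^2=2$, or $g\ge3$ and an elliptic curve $F$ has $F\cdot N\le3$, so that $q(N-F)\ge-1$. Similarly, if $g\ge2$ and $N\cdot\Gamma=0$, then $N-\Gamma$ is effective.
\end{proof}

\begin{lemma}\label{chain}
Every lattice point of the effective cone is effective. The indecomposable classes form a finite or infinite chain. Any two neighbours $E,E'$ form a basis of $\Pic(X)$, and the cones $\Sigma$ which they span cover the effective cone. Moreover:
\begin{enumerate}[i)]
\item Classes of genus $0$ or $1$ can only be ends of the chain. Distinct members satisfy $q(E-E')\le-2$, that is, $E\cdot E'\ge g(E)+g(E')$.
\item The linear form $\ell$ with $\ell(E)=\ell(E')=1$ is at least $1$ on non-zero effective classes.
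\item If $E$ has a second neighbour $E''$, then $E'+E''=cE$ with $c=c(E)\ge2$. An effective class $D=\alpha E+\beta E'$ with $\beta<0$ has $\alpha\ge c$ and $\ell(D)\ge c-1$. If $c\ge3$, the last equality holds only for $D=E''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nef classes are effective. Let $D$ be a lattice point of the effective cone with $D\cdot\Gamma<0$. Complete $\Gamma$ to a basis by a class $P$ on the same side of $\RR\Gamma$ as the cone, with $P\cdot\Gamma\in\{0,1\}$. As $\Delta=(P\cdot\Gamma)^2+4q(P)>0$, we have $q(P)\ge0$, so $P$ is effective. The class $D$ has non-negative coordinates in this basis, so it is effective too.

A rational boundary ray of the cone is spanned by a $(-2)$-curve or an isotropic class, hence belongs to the cone. The chain and the relations $E'+E''=cE$ are now the usual description of the Hilbert basis of a plane cone by continued fractions. Curves of genus at most $1$ span boundary rays, and neither $E-E'$ nor $E'-E$ is effective; this gives i). By the relations, $\ell$ and $\alpha$ are non-decreasing along $E,E'',\dots$, and $\ell$ is strictly increasing if $c\ge3$. This gives ii) and iii).
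\end{proof}

We write presentations of graded algebras as $B=S/I$, where $S$ is a polynomial ring, and let $\n$ be the ideal of the variables. There may be infinitely many variables, but every class has only finitely many decompositions into effective classes. For minimal generators, the number of minimal relations of degree $D$ is $\dim(I/\n I)_D$. As $\n I\subset\n^3$, relations with linearly independent quadratic parts are independent in $I/\n I$.

If $f$ is a set of variables, then the first Koszul homology is $H_1(f;B)=(I\cap(f))/fI$. With $\bar I$ the image of $I$ in $S/(f)$, we get an exact sequence
\begin{equation}\label{koszul}
H_1(f;B)/\n H_1(f;B)\to I/\n I\to\bar I/\n\bar I\to0 .
\end{equation}
In particular, if $f$ is a regular sequence on $B$, then $I\cap(f)\subset\n I$ and $I/\n I\cong\bar I/\n\bar I$.

A subscript $\Sigma$ on $B$ denotes the part with degrees in a cone $\Sigma$, and $S_\Sigma/I_\Sigma$ denotes a presentation of $B_\Sigma$. We use the following standard straightening argument.

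\begin{lemma}\label{glue}
Suppose that the degrees of $B$ are covered by a chain of plane cones $\Sigma$ meeting along rays. Choose generators of the $B_\Sigma$ which agree on common rays. Together they generate $B$. The ideal $I$ is generated by the $I_\Sigma$ and by one \emph{straightening relation} $st-p$ for each pair of generators whose degrees lie in no common cone. Here $p\in S_\Sigma$ for a cone $\Sigma$ containing $\deg st$.
\end{lemma}

\begin{proof}
Choose a concave piecewise linear function $\varphi$ whose domains of linearity are the cones, and give a variable of degree $D$ the weight $\varphi(D)$. Replacing $st$ by $p$ strictly increases weights. There are finitely many monomials of each degree, so every homogeneous polynomial reduces to an element of some $S_\Sigma$.
\end{proof}

\section{A maximal rank theorem}

\noindent For nef neighbours $N,N'$ we use throughout the notation
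$$a=q(N),\quad a'=q(N'),\quad g=a+1,\quad g'=a'+1,\quad b=N\cdot N',\quad z=b-gg'-1,$$
and $V,V'$ for their spaces of sections. Assume $a\ge1$. Let $K_0=\O$, and for $j=0,1$ let $K_{j+1}$ be the kernel of $H^0(K_j(N))\otimes\O\to K_j(N)$. The bundle $K_1(N)$ is generated by $\bigwedge^2V$, and has no higher cohomology because $V\otimes V\to H^0(2N)$ is onto. So $K_{j+1}[1]$ is the spherical twist of $K_j(N)$ by $\O$. Hence $K_1,K_2$ are spherical, with Mukai vectors $(a+1,-N,1)$ and $(a^2-a+1,-aN,a+1)$, and
\begin{equation}\label{chi}
\begin{aligned}
-\chi(K_1(N'))&=z,\\
-\chi(K_2(N'))&=ab-(a^2-a+1)g'-g=(g-1)z+(2g-3)g'-1.
\end{aligned}
\end{equation}

\begin{theorem}\label{maxrank}
For $j=1,2$ the bundle $K_j(N')$ has at most one non-zero cohomology group. In particular $V\otimes V'\to H^0(N+N')$ has maximal rank.
\end{theorem}

If $a=1$, then $K_2=\O(-N)$ and the case $j=2$ is clear, so we leave it aside. Put $L=\O(-N')$. We will find a stability condition for which $L$ is stable and $K_j$ is semistable, and then deform it until the factors of $K_j$ have the phase of $L$. The other notation of this section is local to it.

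For a Mukai vector $v=(r,xN+yN',s)$, let $\bar v=(r,x+yb/2a,s)$ be its orthogonal projection to $\RR\oplus\RR N\oplus\RR=\RR^3$. This space has signature $(2,1)$, and
$$\bar v^2=v^2+\kappa y^2,\qquad\kappa=\Delta/2a>2,$$
because $b\ge a+a'+2$ gives $\Delta=b^2-4aa'>4a$. We call $v$ a \emph{root} if $v^2=-2$ and $y=0$. To a root we attach the point $P_v=(x/r,s/r)$ of the $(\mu,h)$-plane. It lies at height $1/r^2$ above the parabola $h=a\mu^2$. Let $\Omega$ be the region strictly above the parabola, with the $P_v$ and the points vertically below them removed.

We recall the following from \cite[Theorem 1.1, \S\S6, 9, 11]{Br}. The map $\sigma\mapsto Z$ makes $\Stab^\dagger(X)$ a covering of a component of the space of central charges whose kernel is a negative definite plane containing no class of square $-2$. For an object with primitive class, stability is an open condition and semistability is a closed one. Each $p=(\mu,h)\in\Omega$ gives a point $\sigma_{\beta,\omega}\in\Stab^\dagger(X)$, with $\beta=\mu N$ and $\omega=\sqrt{h/a-\mu^2}\,N$. Its central charge factors through $\bar v$ and has kernel spanned by $\tilde p=(1,\mu,h)$ in $\RR^3$. (Spherical classes with $y\ne0$ impose no condition, as they have $\bar v^2>0$.) A line bundle with $\bar v=(1,\mu,s)$ is stable at all points of $\Omega$ with first coordinate $\mu$, by \cite[Theorem 0.2]{Hu}.

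\begin{lemma}\label{factors}
Let $\sigma\in\Stab^\dagger(X)$ have a central charge which factors through $\bar v$. Let $G$ be a spherical object with $|y(G)|\le1$ which is semistable and not stable. Then $G$ has a stable factor $F$ whose class is a root and satisfies $\langle v(F),v(G)\rangle<0$. If $y(G)=0$, the classes of all stable factors are roots.
\end{lemma}

\begin{proof}
Stable factors have $v^2\ge-2$, and two non-isomorphic ones have pairing $\dim\Ext^1\ge0$. Write $v(G)=u+u'$, where $u'$ collects the factors which are roots. The other factors have $\bar v^2\ge0$, and $\bar v^2\ge\kappa-2>0$ if $y\neq0$. Having the same phase, their projections lie in one half of the positive cone of a plane of signature $(1,1)$. So $u^2\ge0$ if $y(G)=0$. If $|y(G)|=1$, then $u^2=\bar u^2-\kappa\ge-2$, with equality only if $u$ consists of a single factor. Now
$$-2=u^2+\langle u,u'\rangle+\langle u',v(G)\rangle .$$
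If the last term were non-negative, $u$ would be a single factor having no extensions with the others, and $G$ would split. This proves the first claim.

As $G$ is simple, $\Hom(G,F)$ or $\Hom(F,G)$ is zero. In the first case the spherical twist $T_FG$ is an extension of $\Ext^1(F,G)\otimes F$ by $G/(\Hom(F,G)\otimes F)$. So it is a semistable spherical object with the same factors as $G$, except for $\chi(F,G)>0$ fewer copies of $F$. In the second case the same holds for $T_F^{-1}G$. For $y(G)=0$ the last claim follows by induction on the number of factors.
\end{proof}

At a point $p\in\Omega$, such a factor satisfies
\begin{equation}\label{line}
\bar v(F)=\lambda\bar v(G)+\nu\tilde p,\qquad0<\lambda<1,
\end{equation}
where we shift $G$ so that it has positive rank. Let $\Lambda$ be the line $h+b\mu+g'=0$, on which $\langle\tilde p,\bar v(L)\rangle=0$. It lies above the parabola over the interval $J=\{a\mu^2+b\mu+g'<0\}$, which contains $-1$ and $-b/2a$.

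\begin{lemma}\label{Lstable}
Every point of $\Lambda$ over $J$, other than the $P_v$, lies in $\Omega$, and $L$ is stable there.
\end{lemma}

\begin{proof}
If $P_v$ is strictly above $\Lambda$ and $r>0$, then
$$ax^2+bxr+g'r^2=r(s+bx+g'r)-1\ge0,$$
so $x/r\notin J$. Hence the set of points over $J$ which are on or above $\Lambda$, and are not among the $P_v$, is a connected subset of $\Omega$. The object $L$ is stable at its points with $\mu=-b/2a$. Suppose it is strictly semistable at a point $p$ of the set, and take $F$ as in \eqref{line}. We have $\langle\tilde p,\bar v(L)\rangle\le0$ and $\bar v(L)^2>0$. Thus $\langle v(F),v(L)\rangle<0$ forces $\nu>0$, and $\bar v(F)/\nu$ lies strictly between $\tilde p$ and its orthogonal projection to $\bar v(L)^\perp$. That projection has negative square, so it represents a point of $\Lambda$ over $J$. Then $P_{v(F)}$ is strictly above $\Lambda$ and over $J$, a contradiction.
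\end{proof}

\begin{lemma}\label{Kstable}
The bundle $K_j$ is semistable at some point as in Lemma \ref{Lstable}.
\end{lemma}

\begin{proof}
Suppose that $v(G)$ in \eqref{line} is a root. The vectors $\bar v(F),\bar v(G),\tilde p$ lie in the same half of the negative cone, and $\nu\le0$ would give $\lambda\ge1$ by the reverse triangle inequality. So $\nu>0$, and we have:

\smallskip
$(*)$ \emph{If a spherical object whose class $v$ is a root is strictly semistable at $p$, then the open segment from $p$ to $P_v$ contains some $P_{v'}$.}
\smallskip

Let $P_{-1},P_0,P_1,P_2$ be the points of $\O(-N),K_0,K_1,K_2$. Consider the broken line $P_{-1}P_2P_1P_0$, with $P_2$ omitted if $a=1$. It is strictly convex: its slopes are $-\frac{a(a+1)}{a-1},-\frac{3a}{2a-1},a$, or $-3,1$ if $a=1$. We claim that no $P_v$ lies strictly above it, and none on the open edge $P_1P_0$.

Let $(r,-xN,s)$ be a root with $0<x<r$, lying on or above an open edge. We have $rs=ax^2+1$. Comparing heights above the parabola, $r$ is less than the larger of the ranks at the two ends. This excludes $P_1P_0$, where $r>a+1$, and settles $a=1$. Let $a\ge2$ and $r<r_2=a^2-a+1$. Over $P_2P_1$ we have $x<a$ and $(a-1)x<r<(a+1)x$. These give $r(x-1)<ax^2+1<r(x+1)$, so $s=x=1$ and $r=a+1$, which is an end point. Over $P_{-1}P_2$ we have $m=xr_2-ra=ak+x>0$, where $k=(a-1)x-r$.
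\begin{itemize}
\item If $k<0$, then $x>a$ and $r\ge a^2$, which is too large.
\item If $k=0$, then $x=1$ and $a=3$, and the root $(2,-N,2)$ lies on the edge.
\item If $k>0$, the height of the edge above the parabola is at least
$$\Big(\frac xr-\frac a{r_2}\Big)\Big(1+a\Big(1-\frac xr\Big)\Big)=\frac{m(r+a(r-x))}{r_2r^2}\ge\frac{(a+1)(a+2)}{r_2r^2}>\frac1{r^2}.$$
\end{itemize}
Since a root is determined up to sign by $x/r$, the claim follows.

Let $\Omega_j$ be the set of points with $-1-\eta<\mu\le0$ which are strictly above the line $P_{-1}P_j$ and, if $j>0$, strictly above the line $P_jP_0$. For small $\eta>0$ it is a convex subset of $\Omega$ with $P_j$ in its closure. By $(*)$, $K_j$ is stable on all of $\Omega_j$ if it is stable at one point. This holds for $j=0$. Likewise $\O$ is stable at all points of $\Omega$ near $P_0$.

Suppose $K_j$ is stable on $\Omega_j$, and put $G=K_j(N)$. Twisting by $N$, we see that $G$ is semistable at a point $p$ just left of $P_0$ on the line through $P_0$ and $P_{v(G)}$. As $G$ is globally generated, both $\O$ and $G$ lie in the heart at $p$, and so they have the same phase. Therefore $H^0(G)\otimes\O\to G$ is injective in the category of semistable objects of this phase, and its cokernel $K_{j+1}[1]$ is semistable. The point $p$ lies on the open segment $P_0P_{j+1}$, which contains no $P_v$. So $K_{j+1}$ is stable at $p$, and hence on $\Omega_{j+1}$.

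Finally, $b\ge g+g'$ says that $\Lambda$ passes through or above $P_{-1}$. So it contains a point of $\Omega$ in the closure of $\Omega_j$, with $\mu$ close to $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxrank}]
Take $p$ as in Lemma \ref{Kstable}. Choose coordinates on $\RR^3$ with $\bar v^2=v_0^2+v_1^2-v_2^2$, such that $\bar v(L)$ lies on the positive $v_0$-axis and $\tilde p$ on the $v_2$-axis. Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\RR)$, we may assume that $Z=v_0+iv_1$ and that $L$ has phase $0$. Shift $K_j$ so that its phase is in $[-\frac12,\frac12]$. It suffices to show that $\Ext^i(L,F_0)=0$ for $i\ne1$ and every stable factor $F_0$ of this shift. By Lemma \ref{factors}, $v(F_0)$ is a root.

For $\tau\in\RR$ put
\begin{gather*}
v_1(\tau)=v_1\cosh\tau+v_2\sinh\tau,\qquad v_2(\tau)=v_1\sinh\tau+v_2\cosh\tau,\\
Z_\tau(v)=v_0+\varepsilon v_2(\tau)+iv_1(\tau).
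\end{gather*}
A root satisfies $v_2(\tau)^2=2+v_0^2+v_1(\tau)^2$. It also has $v_0\in\gamma\ZZ$ for a fixed $\gamma>0$, since $\langle v,v(L)\rangle\in\ZZ$. Let $\rho=|v_1(F_0)|$, and choose $0<\varepsilon<1$ so small that $\varepsilon\sqrt{2+t^2+\rho^2}\le|t|/2$ for all non-zero $t\in\gamma\ZZ$. Then for every root with $|v_1(\tau)|\le\rho$,
\begin{equation}\label{gap}
|\re Z_\tau(v)|\ge\delta:=\min(\gamma/2,\varepsilon),\quad\text{and $\re Z_\tau(v)$ has the sign of $v_0$ if $v_0\ne0$.}
\end{equation}
We also take $\varepsilon$ so small that $Z_0$ lifts to a nearby stability condition $\sigma_0$ for which $L$ and $F_0$ are stable. The kernel of $Z_\tau$ is negative definite. It contains no root by \eqref{gap}, and hence no class of square $-2$. So the whole path lifts to stability conditions $\sigma_\tau$.

The object $L$ is stable of phase $0$ for all $\tau$. Indeed $Z_\tau(L)$ is constant, and a root of phase $0$ has $v_0\ge0$ by \eqref{gap}, so it cannot be the factor in Lemma \ref{factors}.

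We claim that $\Hom(L,F)=\Hom(F,L)=0$ whenever $F$ is $\sigma_\tau$-stable of phase in $(-\frac12,\frac12)$ and its class is a root with $|v_1(\tau)|\le\rho$. We use induction on $\lfloor m/\delta\rfloor$, where $m=\re Z_\tau(F)+|\im Z_\tau(F)|$. Move $\tau$ towards the unique zero of $v_1(\tau)$. Then $|\im Z_\tau(F)|$ decreases at the rate $|v_2(\tau)|$, while $\re Z_\tau(F)$ changes at the smaller rate $\varepsilon|v_1(\tau)|$ and stays at least $\delta$. So $m$ decreases and the phase stays in $(-\frac12,\frac12)$. If $F$ is stable all the way, it ends as a stable object with the phase of $L$, and the claim holds. Otherwise it becomes strictly semistable. By Lemma \ref{factors} its factors satisfy the hypotheses of the claim, with $m$ smaller by at least $\delta$, and induction applies.

By the claim, the phases and Serre duality, $\Ext^i(L,F)=0$ for $i\ne1$. If $v_0(F_0)\ne0$, this applies to $F_0$. If $v_0(F_0)=0$, it applies to a shift of $F_0$; but then $\chi(L,F_0)=0$, so all the groups vanish.
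\end{proof}

\section{The ring of a cone}

\subsection{Two nef classes}
Let $\Sigma$ be spanned by nef neighbours $N,N'$, with section rings $A,A'$, and let $w,w'$ be the extra generators in genus $2$. Let $U$ be the kernel of $V\otimes V'\to H^0(N+N')$, and let $Z$ now denote a complement of its image. By Theorem \ref{maxrank}, $\dim Z=z_+$ and $\dim U=(-z)_+$.

\begin{proposition}\label{nefcone}
Suppose $g\ge2$. Then $R_\Sigma$ is minimally generated by the generators of $A$ and $A'$ and a basis of $Z$. Its minimal relations are those of $A$ and $A'$, and:
\begin{enumerate}[a)]
\item $(-z)_+$ in degree $N+N'$;
\item $((g-1)z+(2g-3)g'-1)_+$ in degree $2N+N'$, and symmetrically in degree $N+2N'$;
\item one for each monomial in $\Sym^2Z,\ wV',\ wZ,\ w'V,\ w'Z,\ ww'$, and these have independent quadratic parts;
\item one in degree $2N+2N'$ if $g=g'=2$ and $b=4$.
\end{enumerate}
\end{proposition}

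\begin{proof}
Write $B=R_\Sigma$ and $D=(\alpha,\beta)=\alpha N+\beta N'$. Only degrees with $\alpha,\beta\ge1$ need attention. Let $f$ be three sections of $N$ without common zero. Their Koszul complex is exact on $X$. So for $\alpha\ge2$ we have $H_0(f;B)_D=0$ if $H^1(D-2N)=H^2(D-3N)=0$, and $H_1(f;B)_D=0$ if $H^1(D-3N)=0$. The class $N-\beta N'$ is not effective. Hence, provided that $g'\ge2$ or $\beta=1$, the group $H_0$ vanishes for $\alpha\ge2$ and $H_1$ vanishes for $\alpha\ge3$. If $g'\ge2$, the same holds with $N$ and $N'$ exchanged. If $g'=1$, the Koszul complex of the pencil $V'$ shows that $H_0(V';B)$ and $H_1(V';B)$ vanish for $\beta\ge2$. This gives the generators.

By \eqref{koszul}, the minimal relations in the above range with $\alpha\ge3$ correspond to those of $\bar I$. This ideal contains all monomials in that range with $\alpha\ge2$. So only monomials with no proper divisor of this kind contribute, and these are $wV'$, $wZ$ and $ww'$. The case $\beta\ge3$, $g'\ge2$ is symmetric. If $g'=1$ and $\beta\ge2$, the same argument modulo $V'$ leaves only $\Sym^2Z$.

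Put $G=K_1(N)$. The relations with $\beta=1$ are those of the $A$-module $\bigoplus_\alpha B_{(\alpha,1)}$. In degree $(2,1)$ they form the homology of
$$H^0(G)\otimes V'\to V\otimes H^0(N+N')\to H^0(2N+N').$$
This is the cokernel of $H^0(G)\otimes V'\to H^0(G(N'))$, which is $H^1(K_2(N'))$. Theorem \ref{maxrank} and \eqref{chi} give b).

There remains the degree $(2,2)$ with $g,g'\ge2$, where we may assume $g\ge g'$. Apply \eqref{koszul} to a basis of $V$. The last term is $\Sym^2Z$. The first is a quotient of the cokernel of $V'\otimes H^0(G(N'))\to H^0(G(2N'))$. As in \cite{GP}, restrict to a smooth $C\in|N'|$, and let $M_C$ be the kernel of $H^0(\omega_C)\otimes\O_C\to\omega_C$. Since $H^1(G)=0$, the cokernel embeds in
$$H^1(M_C\otimes\omega_C\otimes G)=\Hom(G|_C,M_C^\vee)^* .$$
As $H^0(\omega_C)^{\otimes2}\to H^0(\omega_C^2)$ is onto, $H^0(M_C^\vee)=H^0(\omega_C)^*$. So no non-zero section of $M_C^\vee$ vanishes at two points $p,p'$ with distinct canonical images. A map $G|_C\to M_C^\vee$ therefore kills $s\wedge t$ whenever $s,t\in V$ vanish at such $p,p'$. If $g\ge3$ these elements span $\bigwedge^2V$. Indeed, $C$ spans $\PP^g$, so an element of $\bigwedge^2V^*$ whose product with all $p\wedge p'$ is zero has zero product with all of $\bigwedge^2V^*$, and $\dim V\ge4$. Hence the map is zero.

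If $g=g'=2$, then $G=K_1^\vee$ and $M_C^\vee=\omega_C$, so the space of maps is $H^0(K_1(N')|_C)=U$. This is zero unless $b=4$. For $b=4$ there are $36$ monomials of degree $(2,2)$ and $9$ multiples of the relation $U$, while $h^0(2N+2N')=26$. This gives d).
\end{proof}

\subsection{A $(-2)$-curve and a nef class}
Let $\Sigma$ be spanned by neighbours $\Gamma$ and $N$, with $N$ nef. Put $e=N\cdot\Gamma\ge g$ and $m=\lfloor e/2\rfloor$, and let $x$ define $\Gamma$. Write $W_n=H^0(\Gamma,\O_{\PP^1}(n))$. Put $Y_0=V$, and $Y_j=W_{e-2j}$ in degree $N+j\Gamma$ for $1\le j\le m$. Let $n_j$ be the dimension of the part of degree $2N+j\Gamma$ of $\Sym^2(Y_0\oplus\dots\oplus Y_m)$.

\begin{proposition}\label{rootcone}
Suppose $e\ge3$ or $e=g=2$. Then $R_\Sigma$ is minimally generated by $x$, the generators of $A$, lifts of bases of $Y_1,\dots,Y_m$ and, for odd $e$, an element $v$ of degree $2N+e\Gamma$. Its minimal relations are those of $A$, and:
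\begin{enumerate}[a)]
\item $(n_j-(2e-2j+1))_+$ in degree $2N+j\Gamma$, for $1\le j\le e$;
\item one for each monomial in $vY_j$ $(j<m)$, $wY_j$ $(j\ge1)$ and $wv$;
\item if $g=2$, one in degree $3N+\Gamma$, and if moreover $e=3$, one in degree $3N+2\Gamma$.
\end{enumerate}
The relations in a) and b) have independent quadratic parts.
\end{proposition}

\begin{proof}
We may replace $R_\Sigma$ by $B=R_\Sigma/(x)$. If $D=\alpha N+\beta\Gamma$ has $\beta\ge1$ and $D\cdot\Gamma\ge0$, then $D-\Gamma$ is nef, and it is big unless $g=\beta=1$. So $B_D=W_{\alpha e-2\beta}$ for $\beta\ge1$, except that for $g=\beta=1$ a dimension count gives $B_D=\Sym^{\alpha-1}V\otimes W_{e-2}$.

Apply Lemma \ref{glue} to the rays through $N,N+\Gamma,\dots,N+m\Gamma$ and $2N+e\Gamma$. For $j\ge1$, the cone between $N+j\Gamma$ and $N+(j+1)\Gamma$ carries the coordinate ring of a rational normal scroll, which is defined by quadrics. For odd $e$ the last cone carries the polynomial ring on $Y_m$ and $v$. Let $B'$ be the ring of the first cone, and write $(i,j)=iN+j(N+\Gamma)$. The space $V$ embeds in $W_e$, so
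$$M:=K_1|_\Gamma=\O(-k_1)\oplus\dots\oplus\O(-k_g),\qquad k_l\ge1,\quad\textstyle\sum k_l=e.$$
Thus $V\otimes W_n\to W_{n+e}$ is onto for $n\ge e-1$, and also for $n=e-2$ if $g\ge2$. Hence $B'$ is generated by $A$ and $Y_1$. This gives the generators, which are minimal for reasons of degree.

If $g=1$, each part of $B$ with fixed $\beta$ is free over $\Sym V$. So $V$ is a regular sequence on $B$. The relations of $B'$ with $i\ge1$ lie in $(V)$, and are therefore redundant in $B$.

Let $g\ge2$, and apply \eqref{koszul} to $V$ and $B'$ in degrees $i,j\ge1$. The last term gives $wY_1$. The group $H_1(V;B')_{(i,j)}$ is
$$H^0\big(M(j(e-2))\big)\ \text{ for }i=1,\qquad H^1\big(\textstyle\bigwedge^2M((i-2)e+j(e-2))\big)\ \text{ for }i\ge2.$$
The second group vanishes if $g\ge3$. If $g=2$, then $\bigwedge^2M=\O(-e)$, and these groups are generated by one element of degree $(2,1)$. It is a minimal relation, since $\n I=VI$ in that degree. The groups with $i=1$ are generated in degree $(1,1)$, unless $e\ge3$ and $M=\O(-1)\oplus\O(1-e)$. In that case $g=2$, and two independent sections of $N$ have $e-1$ common zeros on $\Gamma$. So $e-1\le N^2=2$ and $e=3$. In degree $(1,2)$ there are then $9-6=3$ relations, of which two come from degree $(1,1)$.

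We have now found generators for the ideal of $B$ as listed, with a) counting all relations of degree $2N+j\Gamma$. Those in a) and b) have independent quadratic parts. Those in c) stay minimal in $B$, as all monomials of their degrees belong to the first cone.
\end{proof}

\subsection{Two $(-2)$-curves}
Suppose that the chain is $\Gamma,\Gamma'$, with sections $x,x'$. Put $N=\Gamma+\Gamma'$ and $e=N\cdot\Gamma=\Gamma\cdot\Gamma'-2\ge1$. Define $m,Y_j,n_j,v$ as above, but with $Y_0=W_e$. Define $Y_j',v'$ in the same way for $\Gamma'$, with $Y_0'=Y_0$.

\begin{proposition}\label{tworoots}
The ring $R$ is minimally generated by $x,x'$, bases of $Y_0$ and of $Y_j,Y_j'$ for $j\ge1$, and $v,v'$ for odd $e$. If $e=1$, there are two minimal relations, of degrees $3N$ and $5N$. If $e\ge2$, the minimal relations are:
\begin{enumerate}[a)]
\item $\binom{e-1}2$ in degree $2N$, and $(n_j-(2e-2j+1))_+$ in each of the degrees $2N+j\Gamma$ and $2N+j\Gamma'$, for $1\le j\le e$;
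\item one for each monomial in $vY_j$ and $v'Y_j'$ $(j<m)$;
\item one for each product of a generator from $x,Y_1,\dots,Y_m,v$ with a generator from $x',Y_1',\dots,Y_m',v'$, other than $xx'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $R/(x)$ is a domain, so $x,x'$ is a regular sequence. The quotient $B=R/(x,x')$ is supported on the nef cone, which we cut along $N$. The part of $R/(x)$ with degrees $D=\alpha N+\beta\Gamma$, $\alpha,\beta\ge0$, is $T=\bigoplus W_{\alpha e-2\beta}$. For $\beta\ge1$ this is seen as before. For $\beta=0$ we need $H^1((\alpha-1)N+\Gamma')=0$, which is clear for $\alpha=1$ and follows by restriction to $\Gamma'$ for $\alpha\ge2$. By Lemma \ref{glue}, $T$ is generated by the $Y_j$ and $v$, subject to quadrics in the $Y_j$ and the straightening relations for $vY_j$, $j<m$.

The corresponding half of $B$ is $T/x'T_{\beta\ge1}$, and the ideal $T_{\beta\ge1}$ is generated by $Y_1,\dots,Y_m$ and $v$. So we must add quadrics which express $x'Y_j$ $(j\ge1)$ and a cubic which expresses $x'v$. In degree $2N$ this makes $\binom e2+e-1=\binom{e-1}2+2(e-1)$ quadrics, in agreement with a) and c). Gluing the two halves gives the rest of c). For $e\ge2$, the two cubics lift to relations of $R$ containing $x'v$ and $xv'$, in different degrees. So all the relations have independent quadratic parts. For $e=1$ the two cubics are the same element of $\Sym^3Y_0$, and the only other relation is the one for $vv'$.
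\end{proof}

\section{Generators and relations}

\noindent We now assume $\Delta\ge12$; the remaining lattices have $\Delta\le9$ and are listed in Section \ref{small}. Consider the following generators.
\begin{enumerate}[A)]
\item For each indecomposable class $E$, take $g(E)+1$ of degree $E$.
\item For each indecomposable class $N$ of genus $2$, take one, $w_N$, of degree $3N$.
\item For each pair of neighbours, take $(E\cdot E'-g(E)g(E')-1)_+$ of degree $E+E'$.
\item For each $(-2)$-curve $\Gamma$, with neighbour $E$ and $d=E\cdot\Gamma$, take $d-2j+1$ of degree $E+j\Gamma$ for $2\le j\le d/2$. If $d$ is odd, also take one, $v_\Gamma$, of degree $2E+d\Gamma$.
\end{enumerate}
We call an unordered pair of generators, possibly equal, \emph{separated} if one of the following holds: their degrees lie in no common cone $\Sigma$; one is $w_N$ and the other has degree different from $N$; one is $v_\Gamma$ and the degree $D$ of the other has $D\cdot\Gamma\ge2$.

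\begin{theorem}\label{main}
Let $X$ be a complex projective K3 surface of Picard number two with $\Delta\ge12$. Then $\Cox(X)$ has minimal generators as in \textup{A)--D)}.

If the chain consists of two elliptic curves $F,F'$ with $F\cdot F'=d$, there are $d(d-3)/2$ minimal relations, all of degree $2F+2F'$. If it consists of two $(-2)$-curves, the minimal relations are those of Proposition \ref{tworoots}. In all other cases, the number of minimal relations in each degree is the sum of the following contributions.
\begin{enumerate}[1)]
\item One in degree $\deg st$, for each separated pair $\{s,t\}$.
\item For each indecomposable $N$ of genus $g\ge3$: $\binom{g-2}2$ in degree $2N$; one in degree $4N$ if $g=3$ and $\Delta>25$; one in degree $3N$ if $g=4$ and $\Delta>28$.
\item For each unordered pair of nef neighbours: $(-z)_+$ in degree $N+N'$, and $\binom{z_++1}2$ in degree $2N+2N'$.
\item For each ordered pair of nef neighbours, in degree $2N+N'$:
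$$\big((g-1)z+(2g-3)g'-1\big)_+\ \text{ if }g'\ge2,\qquad(g-1)z+2\min(z,g-2)\ \text{ if }g'=1.$$
\item For each $(-2)$-curve $\Gamma$ with neighbour $N$: $(n_j-(2e-2j+1))_+$ in degree $2N+j\Gamma$ for $1\le j\le e$, in the notation of Proposition \ref{rootcone}.
\item If $\Delta=12$, one in degree $2N+2N'$ for each pair of neighbours. If $\Delta=13$, one in degree $3N+2\Gamma$ for each $(-2)$-curve $\Gamma$ with neighbour $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The chain $F,F'$ is treated in \cite[Theorem 3.2]{AHL} and \cite[Theorem 4.3]{Ot}, and the chain $\Gamma,\Gamma'$ in Proposition \ref{tworoots}. Otherwise Proposition \ref{nefcone} or \ref{rootcone} applies to every cone, and Lemma \ref{glue} gives a presentation $R=S/I$ on the generators A)--D). Its relations are those listed, with two differences: the quartic and cubic in 2) occur for all $\Delta$, and the first formula in 4) is used also for $g'=1$. We must decide what is redundant.

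\medskip
\noindent\emph{Step 1: the generators are minimal.} We have to check that no straightening relation has a linear term. Let $D\in\Sigma$ be the degree of a generator, and suppose $D=\deg st$, where $s,t$ lie in no common cone.

If $D=N+N'$ for nef neighbours, then $s,t$ have $\ell=1$, so both $2N-N'$ and $2N'-N$ are indecomposable. Then $a,a'\ge1$, and adding the two values of $q$ gives $4b\le5a+5a'+2$. This is incompatible with $z>0$.

If $D=\alpha N+\beta\Gamma$ with $\alpha\le2$ and $\beta\ge1$, then by Lemma \ref{chain} iii) one factor is $x$. The other has degree $D-\Gamma\in\Sigma$, a contradiction.

If $D=3N$ with $g=2$, then $c(N)\le3$. So the neighbour $E$ of smaller degree has $N\cdot E\le3$. As $\Delta=(N\cdot E)^2-4q(E)\ge12$, it is a $(-2)$-curve $\Gamma$ of degree $3$. Then $c(N)=3$, the other neighbour is the $(-2)$-curve $3N-\Gamma$, and $st$ defines the union of the two curves. The image of $\Gamma$ in $\PP^2$ lies on a cubic, so $st\in\Sym^3V$ in $R$, and $w_N$ does not occur. This also shows that, in genus $2$, always $c(N)\ge3$, and $c(N)\ge4$ unless $\Delta=13$.

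\medskip
\noindent\emph{Step 2: reduction to a few degrees.} The monomial $st$ of a straightening relation occurs in no other relation of our list. So a linear dependence modulo $\n I$ involves only relations of one cone, and we must find the kernel of
\begin{equation}\label{compare}
(I_\Sigma/\n I_\Sigma)_D\to(I/\n I)_D .
\end{equation}
Its elements have no quadratic part. It is zero if all monomials of degree $D$ with at least three factors lie in $S_\Sigma$. By the first remark, we only need to consider Proposition \ref{nefcone} b) and d), Proposition \ref{rootcone} c), and the quartic and cubic of $A$.

In Proposition \ref{nefcone} d) we have $\ell(D)=4$ and $c(N),c(N')\ge4$, so the second remark applies. In Proposition \ref{rootcone} c) we have $\alpha=3\le c(N)$. So if a monomial has a factor outside $\Sigma$, all its other factors equal $x$, and the second remark applies modulo $x$.

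\medskip
\noindent\emph{Step 3: the degree $D=2N+N'$.} Suppose first that $g'=1$. Then $z\ge0$ and $U=0$. The relations without quadratic part form the kernel of $H^0(2N)\otimes V'\to H^0(D)$, which is $H^0(2N-N')$. They lie in $(V')$, and $V'$ is a regular sequence on $R$, so they all lie in $\n I$. The class $2N-N'$ has $\ell=1$, so it is indecomposable if effective. Thus $h^0(2N-N')=(4a-2b+2)_+=(2g-4-2z)_+$. Subtracting this gives the second formula in 4).

Now let $g'\ge2$. We show that \eqref{compare} is injective. We may assume that its source is non-zero, and that some monomial with three factors is not in $S_\Sigma$. The factors have degrees $N+j(N'-N)$, where the three values of $j$ have sum $1$ and one is negative. So $N''=2N-N'$ is indecomposable. With \eqref{chi} we get
$$2b\le4a+a'+1,\qquad ab>(a^2-a+1)(a'+1)+a+1.$$
Hence $a'(2a^2-3a+2)<2a^2+a-4$, which forces $a'=1$ and $a\ge2$, and then $b\in\{2a,2a+1\}$. So $Z=0$, the space $U$ has dimension $3$ or $2$, and $V''=H^0(N'')$ has dimension $3$ or $1$ respectively. Also $2N'-N$ is not effective. The monomials with three factors are therefore of the types $VVV'$ and $V''V'V'$.

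Let $M'$ be the rank two kernel of $V'\otimes\O\to\O(N')$. Then $U=H^0(M'(N))$ and $\det M'(N)=\O(N'')$. Two independent sections with zero wedge product would lie in a line bundle $\O(E)\subset M'(N)\subset V'\otimes\O(N)$ with $h^0(E)\ge2$. Then $E=N$, as $N$ is indecomposable, contradicting $H^0(M')=0$. All elements of $\bigwedge^2U$ are decomposable, so $\bigwedge^2U\to V''$ is an isomorphism. For $u_1,u_2\in U$ and $\theta\in\bigwedge^2V'\subset H^0(M'(N'))$ we have
$$(u_1\wedge u_2)\,\theta=(u_1\wedge\theta)\,u_2-(u_2\wedge\theta)\,u_1\in VU.$$
Thus $yt_1\otimes t_2\equiv yt_2\otimes t_1$ modulo $VU$, for $y\in V''$ and $t_1,t_2\in V'$. So $yt_1t_2\mapsto yt_1\otimes t_2$ extends the projection onto $(S_\Sigma/\n I_\Sigma)_D=(H^0(2N)\otimes V')/VU$ to all monomials with three factors. The extension kills $VI_{N+N'}$ and $V'I_{2N}$, and $I_{2N'}=0$. Hence it kills $(\n I)_D$, and \eqref{compare} is injective.

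\medskip
\noindent\emph{Step 4: the quartic and the cubic.} Let $a=2$ or $3$, and put $k=6-a$. Let $f$ be the minimal equation of degree $k$ of $X\subset\PP^{a+1}$. Every curve $E$ on $X$ has degree at least $a+1$, as otherwise $N-E$ would be effective for an integral such curve. In particular $X$ contains no line.

Suppose $\Delta\le25$ if $a=2$, and $\Delta\le28$ if $a=3$. Complete $N$ to a basis by a class $E$ of degree $d$ with $6-a\le d\le6$. Then $q(E)=(d^2-\Delta)/4a>-2$, so $E$ is effective. We claim that the ideal of a general $C\in|E|$ is generated in degrees at most $k-1$.

For $a=2$, the class $2N-E$ has degree between $2$ and $4$, and $q(2N-E)=((8-d)^2-\Delta)/8>-3$. It is indecomposable or not effective, and in both cases $H^1(2N-E)=0$. Also $H^1(\O_C(1))=H^0(E-N)^*=0$. So the ideal of $C$ is $3$-regular. For $a=3$, the class $E$ is indecomposable, and $q(N-E)=((6-d)^2-\Delta)/12>-3$. So $q(N-E)=-2$, and $C$ is a smooth linearly normal curve of degree $d=g(E)+4\ge2g(E)+2$. Its ideal is generated by quadrics \cite[Theorem 4.a.1]{Gr}. This proves the claim.

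Write $f=\sum l_ip_i$, with $l_i$ linear and $p_i$ vanishing on $C$. In $R$ we have $p_i=sy_i$, where $s$ defines $C$, and therefore $\sum l_iy_i=0$. Lifting $s$ and the $y_i$ to $S$, we get
$$f=\sum l_i(p_i-sy_i)+s\sum l_iy_i\in\n I.$$

Conversely, suppose that $\Delta$ exceeds these bounds. We may assume that some monomial of degree $kN$ with at least three factors is not in $\Sym V$. Then $c(N)\le k-1$, so the degrees of the two neighbours $N',N''$ have sum $2ac(N)\le12$. Let $N'$ be the one of smaller degree $d$, and let $\gamma$ be its genus. From $\Delta=d^2-4a(\gamma-1)$ we find that $(d,\gamma)$ is $(5,0)$, $(6,0)$, $(6,1)$ or, for $a=2$, also $(6,2)$. Hence $c(N)=k-1$. The class $N''$ has the same invariants as $N'$ if $d=6$, and has $(7,5-a)$ if $d=5$.

The monomials in question are all of type $VV'V''$. For $a=2$ this is Lemma \ref{chain} iii). For $a=3$ it holds because $q(N'-N)\le-3$, so that $q(N+j(N'-N))\le-2$ for $|j|\ge2$. Thus
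$$(\n I)_{kN}=VI_{(k-1)N}+V'I_{N+N''}+V''I_{N+N'}.$$
Let $\pi$ be the linear map which replaces each product $s's''\in V'V''$ by the form $p(s's'')$ of degree $k-1$ equal to it in $R$. We take its values in $\Sym^kV$, modulo multiples of the quadric if $a=3$. It kills the first summand. It sends an element $s'\sum l_is_i''$ of the second to $\sum l_i\,p(s's_i'')$. This form vanishes on $X$, so it equals $\lambda f$ for a scalar $\lambda$, which is linear in $s'$.

For general $s'$ the curve $C=\{s'=0\}$ is smooth. The formulas of Cayley and Berzolari \cite[VIII.4]{ACGH} give the virtual numbers of quadrisecant lines in $\PP^3$ and trisecant lines in $\PP^4$ as
$$\frac{(d-2)(d-3)^2(d-4)}{12}-\frac{\gamma(d^2-7d+13-\gamma)}2\quad\text{and}\quad\binom{d-2}3-\gamma(d-4).$$
For $(5,0),(7,3),(6,0),(6,1),(6,2)$ the first equals $1,5,6,3,1$. For $(5,0),(7,2),(6,0),(6,1)$ the second equals $1,4,4,2$. These are non-zero, so $C$ has a $k$-secant line. Every form of degree $k-1$ through $C$ vanishes on this line, but the line is not in $X$. Hence $\lambda=0$. The third summand is treated in the same way. So $\pi$ kills $(\n I)_{kN}$ but not $f$, and the theorem follows.
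\end{proof}

\section{Examples}

\subsection{Small discriminants}\label{small}
By Lemma \ref{chain} i) there are eight lattices with $\Delta\le9$. In the table $F,F'$ are elliptic curves, $N^2=2$, and exponents denote multiplicities.

\begin{center}\small
\begin{tabular}{c|l|l|l}
$\Delta$&chain&generators&relations\\ \hline
1&$\Gamma,F$&$\Gamma,\ (F)^2,\ 2\Gamma+4F,\ 3\Gamma+6F$&$6\Gamma+12F$\\
4&$\Gamma,F$&$\Gamma,\ (F)^2,\ \Gamma+F,\ 2\Gamma+3F$&$4\Gamma+6F$\\
4&$F,F'$&$(F)^2,\ (F')^2,\ 2F+2F'$&$4F+4F'$\\
9&$F,F'$&$(F)^2,\ (F')^2,\ F+F'$&$3F+3F'$\\
9&$\Gamma,F$&$\Gamma,\ (F)^2,\ (\Gamma+F)^2,\ 3\Gamma+2F$&$(3\Gamma+3F)^2$\\
5&$\Gamma,\Gamma'$&$\Gamma,\ \Gamma',\ (N)^2,\ 2N+\Gamma,\ 2N+\Gamma'$&$3N,\ 5N$\\
8&$\Gamma,N,\Gamma'$&$\Gamma,\ \Gamma',\ (N)^3,\ N+\Gamma,\ N+\Gamma'$&$2N,\ 3N,\ 4N$\\
9&$F,N,F'$&$(F)^2,\ (F')^2,\ (N)^3$&$(3N)^3$
\end{tabular}
\end{center}

The first four rows are from \cite{AHL}, the fifth is from \cite{Ot}, and the sixth is Proposition \ref{tworoots}, with $N=\Gamma+\Gamma'$. The last is the surface of bidegree $(2,3)$ in $\PP^1\times\PP^2$; compare \cite{Ot2}. We derive the last two rows together.

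By Section 4, the ring of the first cone is generated by $V,w$ and two elements $x,y$, of degrees $\Gamma,N+\Gamma$ or $F,F$. It has three relations, in the degrees of $w^2,wx,wy$. Let $p_1$ be the equation of the image of $\{x=0\}$ in $\PP^2$. The covering involution extends to an involution $t\mapsto t'$ of $R$ which fixes $V$, sends $x$ to $p_1/x$, and exchanges the two cones. The invariants of $A$ are the forms in $V$, so for suitable forms $p_2,p_3$
$$xx'=p_1,\qquad xy'+x'y=2p_2,\qquad yy'=p_3 .$$
The element $xy'-x'y$ is anti-invariant and is non-zero modulo $x$, so we may take $w=xy'-p_2$. The three equations then imply $w^2=p_2^2-p_1p_3$, $wx=p_2x-p_1y$, $wy=p_3x-p_2y$ and their conjugates. By Lemma \ref{glue} they present $R$.

Together with Theorem \ref{main}, this covers every K3 surface of Picard number two. The chain is determined by $\Pic(X)$ up to isometry, and hence so are the degrees of the minimal generators and relations.

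\subsection{An elliptic fibration with a rational multisection}
Let the chain be $\Gamma,F$ with $\Gamma\cdot F=d\ge4$, and put $k=\lfloor d^2/4\rfloor$. Summing the numbers in Theorem \ref{main}, we find $k+3$ generators and $\binom{k-1}2$ relations for even $d$. For odd $d$ there are $k+4$ generators and $\binom k2+1$ relations.

\subsection{A determinantal quartic}
For the lattice $\left(\begin{smallmatrix}4&6\\6&4\end{smallmatrix}\right)$ the chain is infinite, with $N_i^2=4$ and $N_{i-1}+N_{i+1}=3N_i$. Here $\Delta=20$ and $z=-4$. There are four generators in each degree $N_i$, four relations for each pair of neighbours, and sixteen for each other pair $i<j$. All relations are quadratic; the quartic equations are consequences of them.

\subsection{Complete intersections}

\begin{corollary}
The ring $\Cox(X)$ is a finitely generated complete intersection exactly when $\Delta\le9$ or $\Pic(X)$ is one of
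$$\begin{pmatrix}0&4\\4&0\end{pmatrix},\quad\begin{pmatrix}0&4\\4&-2\end{pmatrix},\quad\begin{pmatrix}-2&4\\4&-2\end{pmatrix},\quad\begin{pmatrix}0&4\\4&4\end{pmatrix}.$$
\end{corollary}

\begin{proof}
The ring has dimension $4$, so we need four more generators than relations. This holds throughout the table. Let $\Delta\ge12$, and suppose the chain has an interior member $N$, with $p,p'\ge2$ generators strictly on its two sides. If $g=2$, there are $p+p'+4$ generators and more than $pp'\ge p+p'$ relations. If $g\ge3$, there are $p+p'+g+1$ generators and at least $pp'+\binom{g-2}2$ relations. This forces $p=p'=2$, so both neighbours are elliptic of degree $g+1$. Then $2g-2$ divides $2g+2$, so $g=3$. This is the last lattice, with eight generators and four relations.

For the chains $F,F'$ and $\Gamma,F$, the counts above give $d=4$. For $\Gamma,\Gamma'$, Proposition \ref{tworoots} gives seven generators and three relations if $e=2$, as in \cite{Ot}. If $e\ge3$, it gives $2p+e+1$ generators with $p\ge4$, and at least $p^2-1+\binom{e-1}2$ relations, which is too many.
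\end{proof}

\end{document}
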